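\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pm}{P_{\mathrm{max}}}

\title{A Simple Proof of the Sum-Rate Limit of NOMA in Uplink Multi-antenna Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Wei, Yang, Ng, Yuan, and Hanzo on uplink non-orthogonal multiple access (NOMA) with $M$ receive antennas and $K$ users.
The theorem bounds the sum-rate by $M$ times a single-antenna rate and asserts that the bound becomes tight as $K\to\infty$.
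We observe that, if $\Delta$ is the gap to the bound, then the mean of $e^{-\Delta}$ is exactly the probability of no collision in a birthday problem with $M$ draws.
This follows from one expansion of a determinant, and a union bound completes the proof.
No limit theorem, auxiliary system, or auxiliary receiver is needed.
Moreover, the same identity shows when tightness fails.
It was originally claimed for every power allocation, whereas for deterministic powers under a sum-power constraint it holds if and only if the largest power tends to zero.
Finally, we recover the $M$-fold ergodic sum-rate gain (ESG) of NOMA over orthogonal multiple access (OMA).
\end{abstract}

\section{Introduction}
Future wireless networks are expected to serve far more devices than a base station (BS) has antennas.
Non-orthogonal multiple access (NOMA) lets all of these devices transmit at once and separates them by successive interference cancelation (SIC).
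With minimum mean square error (MMSE) filtering, SIC attains the sum capacity for the given transmit powers \cite{Tse}.
That capacity is the log-determinant of a random matrix, so a simpler expression is needed before NOMA can be compared with orthogonal multiple access (OMA).

For multi-antenna systems, Wei \emph{et al.} \cite[Theorem 1]{Wei} supplied such an expression, following their conference paper \cite{WeiConf}.
They bounded the sum-rate by a function of the total received power and asserted that the bound is asymptotically tight for a large number of users.
Their multi-antenna results on the ergodic sum-rate gain (ESG) rest on this theorem.
Their proof obtains the upper bound from a virtual system in which every user has $M$ antennas.
For tightness, it analyzes a second receiver, based on maximum ratio combining (MRC), with two lemmas and two corollaries on channel directions.
It then replaces the interference by its mean and $\ln(1+Mx)$ by $M\ln(1+x)$.
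These replacements presuppose that individual users are weak, and indeed tightness does not hold for every power allocation, as we show in Section \ref{SecRate}.

On the other hand, the simplest earlier route that we know of is classical.
The upper bound is the arithmetic-geometric mean (AM-GM) inequality.
For equal powers, Telatar \cite{Telatar} noted that the law of large numbers drives the received covariance matrix to a multiple of the identity, and continuity of the determinant then gives the limit.
If that law is taken for granted, the equal-power argument is as short as ours.
However, the theorem concerns general powers.
For these, one needs a weighted law of large numbers, or a variance computation followed by Chebyshev's inequality, before passing to the limit.
A further argument is needed to decide when tightness fails.
We keep the AM-GM step and replace all the rest by a single first-moment identity.

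Expected determinants are themselves a familiar tool.
Grant \cite{Grant} used them to bound the ergodic capacity from above.
Marcus \emph{et al.} \cite[Theorem 4.1]{MSS} expressed the expected characteristic polynomial of a sum of independent rank-one matrices through their covariances, and related identities were given by Khosoussi \cite{Khosoussi} and by Derezi\'nski and Mahoney \cite{DM}.
The expectation that we compute is an isotropic instance of the formula in \cite{MSS}, which we derive directly.
Also, the ratio between the two sides of the AM-GM inequality is the sphericity statistic of Mauchly \cite{Mauchly}.
Our contribution is to read the mean of this ratio as a birthday probability and to deduce tightness from it.
We are not aware of an earlier proof along these lines.

\begin{table}[t]
\caption{Comparison of This Proof with Earlier Arguments}
\label{TabComp}
\centering
\begin{tabular}{p{2.4cm}|p{4cm}|p{4cm}|p{3.9cm}}
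\hline
 & Proof in \cite{Wei} & Classical route \cite{Telatar} & This work\\\hline
Upper bound & Virtual $M\times M$ system & AM-GM & AM-GM\\\hline
Tightness & MRC-SIC receiver, four auxiliary results, two limiting replacements & Law of large numbers for the matrix entries, continuity of the determinant & One determinant expansion, union bound\\\hline
Unequal powers & Hypothesis missing & Weighted law needed & Same identity\\\hline
Converse & Not given & Separate argument & Same identity\\\hline
Finite-$K$ estimate & Not given & Separate argument & Same identity\\\hline
\end{tabular}
\end{table}

The three arguments are compared in Table \ref{TabComp}, and our results are as follows:
\begin{itemize}
\item We prove the upper bound for all power allocations. Among allocations that depend arbitrarily on the users' distances and channel gains, we prove tightness for exactly those for which it is true. The whole proof is Appendix A.
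\item For deterministic powers under a sum-power constraint, the criterion reduces to $\max_k p_k\to0$, and the gap then vanishes in mean as well.
\item We recover the $M$-fold ESG of \cite{Wei} without numerical quadrature.
\end{itemize}
The massive-antenna and multi-cell approximations of \cite{Wei} are separate results and are not revisited here.

Our notation is standard. We write $(\cdot)^{\mathrm H}$ for the conjugate transpose, $\Tr(\cdot)$ for the trace, $\|\cdot\|$ for the Euclidean norm, $\E\{\cdot\}$ for expectation, and $\mathcal{CN}$ for the circularly symmetric complex Gaussian law. Rates are in nat/s/Hz.

\section{System Model}
\subsection{Signal and Channel Model}
We adopt the single-cell multiple-input multiple-output (MIMO) model of \cite{Wei}.
A BS with a fixed number $M$ of antennas serves $K$ single-antenna users and observes
\begin{equation}
\mathbf y=\sum_{k=1}^K\sqrt{p_k}\,\bh_kx_k+\mathbf v,\qquad
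\bh_k=\sqrt{\beta_k}\,\bg_k,\qquad \beta_k=\frac1{1+d_k^\alpha}.
\end{equation}
Here $x_k$ is a unit-power symbol, $p_k\ge0$ is a transmit power, $\mathbf v\sim\mathcal{CN}(\mathbf 0,N_0\bI_M)$ is noise, and $\alpha>0$ is the path loss exponent.
The distance $d_k$ is that of a uniform point in an annulus with radii $D_0\le D$, and $\bg_k\sim\mathcal{CN}(\mathbf 0,\bI_M)$.
All distances and fading vectors are independent, and the BS knows the channels.
We put
\begin{equation}
\mu=\E\{\beta_1\}>0,\qquad \kappa=\E\{\|\bh_1\|^4\}<\infty,
\end{equation}
so that $\E\{\|\bh_k\|^2\}=M\mu$.

\subsection{Signal Detection and Resource Allocation Strategy}
\subsubsection{Signal detection}
For any decoding order, MIMO-NOMA with MMSE-SIC has the sum-rate \cite{Tse}
\begin{equation}\label{Rate}
R=\ln\det\Big(\bI_M+\frac1{N_0}\sum_{k=1}^Kp_k\bh_k\bh_k^{\mathrm H}\Big).
\end{equation}

\subsubsection{Resource allocation strategy}
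Let $\cG=(d_k,\|\bh_k\|)_{k\le K}$ collect the distances and channel gains.
We call an allocation \emph{gain-based} if the powers are measurable functions of $\cG$, which may change with $K$.
This includes deterministic powers, as well as powers assigned after the users have been ranked by gain, as they are in \cite{Wei}.
The sum-power constraint $\sum_kp_k\le\Pm$ is imposed only where stated.

\section{Sum-rate of MIMO-NOMA with MMSE-SIC}\label{SecRate}
In this section, we first state the bound and the criterion for its tightness. We then translate the criterion into a condition on the transmit powers.

\subsection{The Upper Bound and Its Tightness}
Let $w_k=p_k\|\bh_k\|^2/N_0$ be the received signal-to-noise ratio (SNR) of user $k$, and let $W=\sum_{k=1}^Kw_k$.
The bound of \cite{Wei} and the gap to it are
\begin{equation}
U=M\ln\Big(1+\frac WM\Big)\quad\text{and}\quad\Delta=U-R.
\end{equation}
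For $M=1$ we have $\Delta=0$, so we assume $M\ge2$ in this section.

Theorem 1 of \cite{Wei} asserts that $R\le U$ and that the two have the same limit as $K\to\infty$, for any power allocation.
The mode of convergence is not specified there.
In any mode, the second assertion needs a hypothesis.
If user $1$ receives the whole budget $\Pm$, then
\begin{equation}\label{Counter}
\Delta=M\ln(1+w_1/M)-\ln(1+w_1)>0
\end{equation}
does not depend on $K$.
Giving the budget to the strongest user does not help, since \eqref{Counter} increases with $w_1$.
The following theorem identifies the missing hypothesis in terms of
\begin{equation}
q_k=\frac{w_k}{M+W}\quad(1\le k\le K),\qquad Q=\sum_{k=1}^Kq_k^2 .
\end{equation}
Note that $q_k$ is the share of user $k$ in the total received power, noise included.

\begin{Thm}\label{Main}
For every channel realization and every power allocation,
\begin{equation}\label{Upper}
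R\le M\ln\Big(1+\frac1{MN_0}\sum_{k=1}^Kp_k\|\bh_k\|^2\Big)=U.
\end{equation}
For every $K$ and every gain-based allocation,
\begin{equation}\label{Sandwich}
Q\le\E\big\{1-e^{-\Delta}\,\big|\,\cG\big\}\le\binom M2Q.
\end{equation}
Hence, as $K\to\infty$, we have $U-R\to0$ in probability if and only if $\E\{Q\}\to0$.
\end{Thm}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{Remark}
Since $(\max_kq_k)^2\le Q\le\max_kq_k\le1$, the criterion says that the largest share tends to zero in probability.
The proof explains why.
Each of the $M$ antennas picks either a user or the noise, with probability proportional to its received power.
The determinant loses exactly those terms in which two antennas pick the same user, because a single-antenna user can fill only one dimension.
\end{Remark}

\subsection{Conditions on the Transmit Powers}
For deterministic powers, the criterion takes the following explicit form.

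\begin{Cor}\label{CorPower}
Let the powers be deterministic, with $\sum_kp_k\le\Pm$ for a fixed $\Pm$. Then
\begin{equation}\label{MeanGap}
0\le\E\{U-R\}\le\frac{(M-1)\kappa}{2N_0^2}\sum_{k=1}^Kp_k^2 .
\end{equation}
Moreover, as $K\to\infty$, the following are equivalent:
(i) $\max_kp_k\to0$; (ii) $U-R\to0$ in mean; (iii) $U-R\to0$ in probability.
\end{Cor}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{Remark}
Theorem \ref{Main} needs no power budget.
Consider a gain-based allocation with positive powers that differ by at most a fixed factor $c$, and let $r=(1+D^\alpha)/(1+D_0^\alpha)$.
Then $q_k\le cr\,\|\bg_k\|^2/\sum_i\|\bg_i\|^2$.
For $K\ge2$, the last ratio has the $\mathrm{Beta}(M,(K-1)M)$ law, whose second moment gives
\[
\E\{Q\}\le(cr)^2\,\frac{M+1}{KM+1}.
\]
Thus the bound is tight in probability for all such allocations, uniformly in the SNR.
\end{Remark}

\begin{Remark}
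The restriction to gain-based allocations cannot be dropped, even when all powers are small.
Give power $\Pm/K$ to the users whose first channel coefficient satisfies $|h_{k,1}|^2>\|\bh_k\|^2/M$, and none to the others.
By the law of large numbers, the matrix in \eqref{Rate} converges to one whose first diagonal entry exceeds its average diagonal entry.
This limit is not a multiple of $\bI_M$, so the AM-GM inequality is strict for it and $\Delta$ has a positive limit.
\end{Remark}

\section{ESG of MIMO-NOMA over MIMO-OMA}
In this section, we take $M\ge1$ and $p_k=\Pm/K$, and write $\rho=\Pm/N_0$.
The OMA benchmark of \cite{Wei} divides the users into $K/M$ groups of size $M$, independently of their channels.
Each group has an equal subband and is detected by zero forcing, which yields
\begin{equation}
R_{\mathrm{OMA}}=\frac MK\sum_{k=1}^K\ln\Big(1+\frac\rho M|\mathbf z_k^{\mathrm H}\bh_k|^2\Big).
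\end{equation}
Here $\mathbf z_k$ is a unit vector determined by, and orthogonal to, the other channels in the group of user $k$.

\begin{Cor}\label{CorESG}
As $K\to\infty$, both $R$ and $U$ converge in mean to $M\ln(1+\rho\mu)$.
They also converge almost surely when the users are the first $K$ of one infinite sequence.
Furthermore, with $K$ running through the multiples of $M$,
\begin{equation}\label{ESG}
\lim_{\rho\to\infty}\lim_{K\to\infty}\E\{R-R_{\mathrm{OMA}}\}=M\vartheta+M\gamma+M\ln M,
\end{equation}
where $\vartheta=\ln\E\{\beta_1\}-\E\{\ln\beta_1\}\ge0$ and $\gamma=0.57721\ldots$ is the Euler-Mascheroni constant.
\end{Cor}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\begin{Remark}
Equation \eqref{ESG} is the gain formula of \cite{Wei}, whose near-far term is a quadrature approximation of $\vartheta$.
For $M=1$ it gives $\vartheta+\gamma$, and using $M$ antennas multiplies both terms by $M$.
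\end{Remark}

\section{Conclusions and Future Work}
In this paper, we reduced the sum-rate theorem of \cite{Wei} to the AM-GM inequality and a birthday problem.
One identity gave the tightness of the bound, its converse, and an estimate for finite $K$.
It also supplied the hypothesis missing from the original statement, namely that no user retains a fixed share of the received power.
The argument relies on isotropic channel directions, and we leave spatially correlated fading for future work.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{Main}}
Put $\bB_0=\bI_M$ and $\bB_k=p_k\bh_k\bh_k^{\mathrm H}/N_0$ for $k\ge1$, and let
\[
\bA=\sum_{k=0}^K\bB_k,\qquad c_k=\frac{\Tr(\bB_k)}M,\qquad s=\sum_{k=0}^Kc_k=\frac{\Tr(\bA)}M .
\]
Then $R=\ln\det\bA$, $U=M\ln s$, and $q_k=c_k/s$. We set $q_0=c_0/s$ as well.
The AM-GM inequality for the eigenvalues of $\bA$ gives $\det\bA\le s^M$, which is \eqref{Upper}.

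Now condition on $\cG$.
The $c_k$ become constants, and the $\bB_k$ are bounded and independent, because $\cG$ records a separate function of each user's variables.
Also $\E\{\bB_k\,|\,\cG\}=c_k\bI_M$.
Indeed, changing the sign of a coordinate of $\bg_k$ or permuting its coordinates alters neither its law nor $\cG$.
The first symmetry makes the off-diagonal means zero, and the second makes the diagonal means equal.

Let $\mathbf b_{k,m}$ be column $m$ of $\bB_k$. Since the determinant is linear in each column,
\begin{equation}
\det\bA=\sum_{k_1,\ldots,k_M=0}^K\det\big[\mathbf b_{k_1,1},\ldots,\mathbf b_{k_M,M}\big].
\end{equation}
Say that $(k_1,\ldots,k_M)$ has a \emph{collision} if some $k\ge1$ occurs in it twice.
In that case two columns are multiples of $\bh_k$, and the term is zero.
Otherwise the columns are independent, those from $\bB_0$ being constant.
The mean of the term is then the determinant of the mean columns, which is $c_{k_1}\cdots c_{k_M}$.
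Dividing by $s^M$, we obtain
\begin{equation}\label{Birthday}
\E\big\{e^{-\Delta}\,\big|\,\cG\big\}=\sum_{\text{no collision}}q_{k_1}\cdots q_{k_M}.
\end{equation}

The right-hand side is the probability that $M$ independent draws from the distribution $(q_0,\ldots,q_K)$ have no collision.
A given pair of draws collides with probability $Q$, and there are $\binom M2$ pairs.
Hence the probability of a collision lies between $Q$ and $\binom M2Q$, which is \eqref{Sandwich}.
Finally, since $0\le1-e^{-\Delta}\le1$, we have $\Delta\to0$ in probability exactly when $\E\{1-e^{-\Delta}\}\to0$.
By \eqref{Sandwich}, this happens exactly when $\E\{Q\}\to0$.
\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{CorPower}}
From $e^{\Delta}\ge1+\Delta$ and $\Delta\le U\le W$, we get $\Delta\le(1+W)(1-e^{-\Delta})$.
Therefore \eqref{Sandwich} gives
\[
\E\{\Delta\,|\,\cG\}\le\binom M2\frac{1+W}{(M+W)^2}\sum_{k=1}^Kw_k^2\le\frac{M-1}2\sum_{k=1}^Kw_k^2,
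\]
and taking expectations proves \eqref{MeanGap}.
As $\sum_kp_k^2\le\Pm\max_kp_k$, (i) implies (ii), which in turn implies (iii).

Conversely, for every $k$ we have $w_k\le\sqrt Q\,(M+W)$.
The Cauchy-Schwarz and Minkowski inequalities yield
\[
\frac{M\mu\,p_k}{N_0}=\E\{w_k\}\le\sqrt{\E\{Q\}}\,\Big(M+\frac{\Pm\sqrt\kappa}{N_0}\Big).
\]
Under (iii), Theorem \ref{Main} gives $\E\{Q\}\to0$, and (i) follows.
\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{CorESG}}
Here $W$ has mean $M\rho\mu$ and variance at most $\rho^2\kappa/K$, and $U$ is a $1$-Lipschitz function of $W$.
Thus $U\to M\ln(1+\rho\mu)$ in mean.
By \eqref{MeanGap}, or trivially if $M=1$, we have $\E\{\Delta\}=O(1/K)$, so $R$ has the same limit.

For almost sure convergence, write $\bA_K$ and $\Delta_K$ to display $K$, and let $T_K=\Tr(K\bA_K)$.
The scalar strong law gives $T_K/K\to M(1+\rho\mu)$ almost surely, which settles $U$.
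Since $\sum_n\E\{\Delta_{n^2}\}<\infty$, we also have $\Delta_{n^2}\to0$ almost surely.
The matrix $K\bA_K=K\bI_M+\rho\sum_{k\le K}\bh_k\bh_k^{\mathrm H}$ increases with $K$ in the positive semidefinite order, so its trace and determinant increase too.
Hence, for $n^2\le K\le(n+1)^2$,
\[
0\le\Delta_K\le\Delta_{n^2}+M\ln\frac{T_{(n+1)^2}}{T_{n^2}}\to0\quad\text{almost surely}.
\]

Finally, $\mathbf z_k$ is independent of $(d_k,\bg_k)$.
Thus $|\mathbf z_k^{\mathrm H}\bh_k|^2$ has the law of $\beta_1X$, where $X$ is a unit-mean exponential variable independent of $\beta_1$.
It follows that
\[
\lim_{K\to\infty}\E\{R-R_{\mathrm{OMA}}\}=M\ln\Big(\frac1\rho+\mu\Big)-M\,\E\Big\{\ln\Big(\frac1\rho+\frac{\beta_1X}M\Big)\Big\}.
\]
Letting $\rho\to\infty$, monotone convergence and $\E\{\ln X\}=-\gamma$ give \eqref{ESG}.
The inequality $\vartheta\ge0$ is Jensen's.
\hfill$\blacksquare$

\end{document}
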